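\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Time delay statistics to all orders in energy in all ten symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the energy-dependent scattering matrix of a chaotic cavity is, in random matrix theory, a matrix continued fraction whose coefficients are independent Wishart and Lorentzian matrices. This holds for any number $M$ of channels and in all ten symmetry classes. The first level of the fraction is the known distribution of the time delay matrix $Q$ at one energy. The deeper levels give the joint distribution of all its energy derivatives. In the three Dyson classes we extend the Jack polynomial formula of Novaes from $Q$ to these derivatives, and we find the tails of the derivatives of the Wigner time delay.
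\end{abstract}

\section{Introduction}

A wave that enters a cavity stays there for a while, and the matrix $Q=-i\hbar S^\dagger dS/dE$ measures how long \cite{wigner,texier}. Here $S$ is the scattering matrix and $E$ is the energy. If the ray dynamics is chaotic, $Q(E)$ varies erratically, and random matrix theory treats it as a random function \cite{review}. Its value at one energy gives the delay of a nearly monochromatic wave. Its derivatives $Q',Q'',\dots$ describe the dispersion of a wave packet of finite bandwidth.

With ideal contacts, the statistics depend on the number $M$ of open channels, on the Heisenberg time $\tau_H$ and on symmetry. We set $\hbar=\tau_H=1$. There are three Dyson classes, labelled by $\beta=1,2,4$, and seven more classes with chiral or particle-hole symmetry around $E=0$ \cite{AZ}. We write
\be \alpha=\frac{2}{\beta},\qquad b=\alpha-1.\ee

\section{Statistical properties}

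Brouwer, Frahm and Beenakker \cite{BFB} found that the eigenvalues of $Q^{-1}$ at a fixed energy form a Laguerre ensemble. Exact moments were then derived from this law \cite{MS,novaes15}. The most general formula is due to Novaes \cite{novaes22}. For a partition $\lambda$, let $P_\lambda$ be the monic Jack polynomial with parameter $\alpha$, and let
\be \{y\}_\lambda=\prod_{i}\prod_{j=1}^{\lambda_i}\big(y+i-1-\alpha(j-1)\big).\ee
His result reads
\be\label{novaes} \langle P_\lambda(Q)\rangle=\frac{P_\lambda(1^M)}{\{M\}_\lambda}.\ee

The Laguerre law has been extended to the other seven classes at $E=0$ \cite{MBB,SMB} and to non-ideal contacts \cite{GST}. For $\beta=2$, Schur moments with a tunnel barrier were studied in \cite{NK} and recently obtained exactly in \cite{araujo}. All of this concerns $S$ and its first derivative at a single energy. For the energy dependence there are two-point functions from supersymmetry \cite{LSSS,FS} and semiclassical expansions \cite{semi}. We are not aware of a published distribution that involves $Q'$.

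Our main result, Theorem 1, is the law of the whole function $S(E)$ in terms of independent matrices. As applications we obtain the joint moments of all derivatives of $Q$ (Theorem 2) and their tails (Theorem 3).

The proof joins two older ideas. One is Hua's block integration of powers of $\det(1+A^2)$ \cite{hua}. The other is the reduction of a random matrix to tridiagonal form with independent parameters \cite{DE}, which has block versions \cite{GNR,RV}. We apply them to the \emph{inverse} Hamiltonian, and this is why the tridiagonal form survives in the local limit. For one channel, that limit has a continuous description by a random Dirac operator, and the first step of our recursion is closely related to the Palm measure computed in \cite{VV}.

\section{Theorem on energy dependence}

Let $\mathbb F$ be the real, complex or quaternion numbers for $\beta=1,2,4$. Quaternions are represented by $2\times2$ complex blocks, and $i$ is always the complex scalar. Each class has \emph{even} and \emph{odd} matrices. Parities multiply in the usual way and are preserved by $\dagger$, and Hamiltonians are the odd Hermitian matrices.
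\begin{itemize}
\item In the Dyson classes both words just mean a matrix over $\mathbb F$.
\item In D ($\beta=1$) and C ($\beta=4$), even matrices are those over $\mathbb F$, and odd ones are $i$ times even ones.
\item In DIII and CI ($\beta=2$), even matrices are $\left(\begin{smallmatrix}X&0\\0&\bar X\end{smallmatrix}\right)$, identified with the complex matrix $X$. Odd ones are $\left(\begin{smallmatrix}0&X\\ \mp\bar X&0\end{smallmatrix}\right)$, with the upper sign for DIII.
\item In the three chiral classes, matrices are over $\mathbb F$ and the $n$ sites form two sublattices of sizes $n_\pm$. Even matrices are block diagonal and odd ones are block off-diagonal.
\end{itemize}
Sizes, traces and determinants are counted over $\mathbb F$, so a doubled eigenvalue counts once.

In the non-chiral classes put $\kappa=\beta/2$, and let $\sigma$ be the dimension of the space of $1\times1$ Hamiltonians. It is $1$ for the Dyson classes, $0$ for D and DIII, $2$ for CI and $3$ for C. In the chiral classes put $\kappa=\sigma=\beta/4$. The Lorentzian (or Hua--Pickrell) ensemble $\mathcal L_n(s)$ consists of $n\times n$ Hamiltonians with density proportional to
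\be \det(1+A^2)^{-\nu_n-s},\qquad \nu_n=\kappa(n-1)+\sigma.\ee

We model the cavity by $H\sim\mathcal L_N(0)$, with $N$ even and, in the chiral classes, $N_\pm=N/2$. This standard choice is the Cayley transform of a circular ensemble \cite{brouwer,BFB,MBB}, and its Heisenberg time is $2N$. Let $W$ consist of the first $M$ columns of the identity, with $M_\pm$ of them on each sublattice in the chiral classes. The scattering matrix is
\be\label{model} S^{(N)}=\frac{1+iK^{(N)}}{1-iK^{(N)}},\qquad K^{(N)}(E)=W^\dagger\Big(H-\frac{E}{2N}\Big)^{-1}W.\ee

Now take \emph{independent} $M\times M$ matrices $a_0,\gamma_0,a_1,\gamma_1,\dots$ as follows. Let $a_k\sim\mathcal L_M(k\kappa M)$. Let $\gamma_k$ be even and positive definite, with Wishart density proportional to
\be\label{wishart} (\det\gamma)^{\eta_k}e^{-\kappa\Tr\gamma},\qquad \eta_k=\sigma-1+(2k+1)\frac{\beta M}{2}.\ee
In the chiral classes $\gamma=\gamma_+\oplus\gamma_-$, and $(\det\gamma)^{\eta_k}$ is replaced by
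\be\label{chiral} \prod_\pm(\det\gamma_\pm)^{\beta(kM+M_\mp+1)/2-1}.\ee
Throughout,
\be z=E/2,\qquad q_k=\gamma_k^{-1},\qquad c_k=(1+a_k^2)^{1/2}.\ee

\medskip\noindent\textbf{Theorem 1.} \emph{In each of the ten classes and for every $M$, the continued fraction
\be\label{cf} K_k(E)=a_k+c_k\Big[\frac{\gamma_k}{z}-a_k-K_{k+1}(E)\Big]^{-1}c_k,\qquad k=0,1,2,\dots\ee
converges almost surely to meromorphic functions $K_k$. As $N\to\infty$, $S^{(N)}$ converges in distribution to $S=(1+iK_0)(1-iK_0)^{-1}$. The convergence is uniform on compact subsets of $\operatorname{Im}E\ge0$, jointly with all derivatives.}
\medskip

Non-ideal contacts are included. Replacing $W$ by $Wv$, with $v$ fixed and invertible, replaces $K_0$ by $v^\dagger K_0v$, and the proof is the same. Below we keep $v=1$.

The derivatives of $S$ at $E=0$, up to order $m$, are explicit functions of the first $m+1$ members of the sequence $a_0,\gamma_0,a_1,\dots$. Conversely they determine these members, since $a_k=K_k(0)$ and $c_kq_kc_k=2K_k'(0)$. With the unitary matrix $u=(1+ia_0)c_0^{-1}$, we shall derive
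\be\label{Srot} u^\dagger S(E)u^\dagger=1+iEq_0-\frac{E^2}{2}\,q_0(1-ia_1)q_0+O(E^3),\ee
\be\label{Qinv} uQ(E)^{-1}u^\dagger=\gamma_0-Ea_1+\frac{E^2}{4}\big[(a_1+i)q_0(a_1-i)-3c_1q_1c_1\big]+O(E^3).\ee
At $E=0$ this recovers the laws of \cite{BFB,MBB,SMB}. The next order says that, in the basis fixed by $u$, \emph{the derivative of $Q^{-1}$ is independent of $Q$ and is a Lorentzian matrix}. Equivalently, $uQ'u^\dagger=q_0a_1q_0$.

\section{Theorem on joint moments}

In this section and the next we consider the Dyson classes, and everything is evaluated at $E=0$. Give $Q^{(j)}$ the \emph{order} $j+1$, and let orders add in products.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\beta\in\{1,2,4\}$ and $M>\alpha(n-1)$. For $\lambda\vdash n$ and any fixed Hermitian $X$ over $\mathbb F$,
\be\label{jackq} \langle P_\lambda(Xq_k)\rangle=\frac{P_\lambda(X)}{\{(2k+1)M\}_\lambda}\qquad(k\ge0),\ee
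\be\label{jacka} \big\langle P_\lambda\big(X(1-ia_k)\big)\big\rangle=2^n\frac{\{kM\}_\lambda}{\{2kM\}_\lambda}P_\lambda(X)\qquad(k\ge1).\ee
Any product of traces of words in $Q,Q',Q'',\dots$ of total order $n$ has a finite average. This average is a rational function of $M$, obtained from (\ref{jackq}) and (\ref{jacka}) in finitely many steps.}
\medskip

Eq.~(\ref{novaes}) is the case $k=0$, $X=1$ of (\ref{jackq}). For the first derivative, condition on $q_0$ and use (\ref{jacka}) with $X=g(q_0)q_0^2$. For a symmetric polynomial $f$ and a real polynomial $g$, with $M$ large enough for convergence, this gives
\be\label{first} \big\langle f(Q)\,P_\lambda\big(g(Q)(Q^2-iQ')\big)\big\rangle=2^n\frac{\{M\}_\lambda}{\{2M\}_\lambda}\big\langle f(Q)\,P_\lambda\big(g(Q)Q^2\big)\big\rangle.\ee
Also, by (\ref{Srot}), $-i(S')^{-1}S''$ is similar to $(1-ia_1)q_0$. The factors $\{M\}_\lambda$ then cancel, and we obtain a companion to (\ref{novaes}):
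\be\label{second} \big\langle P_\lambda\big(-i(S')^{-1}S''\big)\big\rangle=\frac{2^nP_\lambda(1^M)}{\{2M\}_\lambda}.\ee

\section{Theorem on tails of distributions}

Let $\theta=1+\beta M/2$. By the Laguerre law, the largest eigenvalue $\tau$ of $Q$ satisfies $\mathrm{Prob}(\tau>t)\sim C_0t^{-\theta}$ for a constant $C_0>0$. Let $x$ be a real variable with density proportional to $(1+x^2)^{-\theta}$.

\medskip\noindent\textbf{Theorem 3.} \emph{For $\beta\in\{1,2,4\}$ and $m\ge2$, as $t\to\infty$,
\be\label{tail} \mathrm{Prob}\big(|\Tr Q^{(m-1)}|>t\big)\sim C_0\,\big\langle|\xi_m|^{\theta/m}\big\rangle\,t^{-\theta/m},\qquad \xi_m=\frac{(m-1)!}{2^{m-1}}\operatorname{Im}(x+i)^m.\ee}

The exponent is the one conjectured in \cite{novaes22} for $\Tr Q^m$, which has the same order.

\section{Jack polynomials}

For a matrix argument, $P_\lambda$ is understood as a polynomial in the power sums $p_j=\Tr(\cdot)^j$. For $\beta=1,2,4$ it is proportional to a spherical polynomial of the cone of positive matrices over $\mathbb F$. We need two classical facts \cite{FK}. The first is the Haar average over unitary matrices over $\mathbb F$,
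\be\label{split} \int P_\lambda(XUYU^\dagger)\,dU=\frac{P_\lambda(X)P_\lambda(Y)}{P_\lambda(1^M)}.\ee
Being polynomial, it extends to complex combinations $Y$ of Hermitian matrices. The second is the Laplace transform
\be\label{laplace} \int_{X>0}e^{-\Tr XZ}(\det X)^{y}P_\lambda(X^{-1})\,dX=\Gamma_M(y)\,\frac{\alpha^{|\lambda|}}{\{\alpha y\}_\lambda}\,\frac{P_\lambda(Z)}{(\det Z)^{y+\rho}}.\ee
It holds for $\operatorname{Re}Z>0$ and $y>\lambda_1-1$. Here $\rho=1+\beta(M-1)/2$, and $\Gamma_M(y)$ is the value of the integral for $Z=1$ and empty $\lambda$.

\section{Calculations}

\subsection*{One step of the recursion}

Let $A\sim\mathcal L_n(s)$ with $s\ge0$, and split off its $M\times M$ corner,
\be A=\begin{pmatrix}a&B^\dagger\\ B&A_*\end{pmatrix}.\ee
Define $c=(1+a^2)^{1/2}$ and
\be C=Bc^{-1},\quad R=C^\dagger C,\quad D=(1+CC^\dagger)^{1/2},\quad \tilde A=D^{-1}(A_*-CaC^\dagger)D^{-1}.\ee
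The matrices $c,R,D$ are even, and $C,\tilde A$ are odd. Since $B(a-i)^{-1}B^\dagger=C(a+i)C^\dagger$, the Schur complement of $a-i$ in $A-i$ is $D(\tilde A-i)D$. Hence
\be\label{dets} \det(1+A^2)=\det(1+a^2)\,\det(1+R)^2\,\det(1+\tilde A^2).\ee

The change of variables $(a,B,A_*)\mapsto(a,C,\tilde A)$ is triangular. In the non-chiral classes the Hamiltonians of size $n$ form a space of dimension $n\nu_n$. Thus $A\mapsto gAg^\dagger$, with $g$ even, has Jacobian $\det(gg^\dagger)^{\nu_n}$, and
\be\label{jac} dB=\det(1+a^2)^{\kappa(n-M)}dC,\qquad dA_*=\det(1+R)^{\nu_{n-M}}d\tilde A.\ee
In the chiral classes $C$ has two blocks $C_\pm$ of sizes $(n_\mp-M_\mp)\times M_\pm$, and $R_\pm=C_\pm^\dagger C_\pm$. The first formula in (\ref{jac}) still holds, because the two blocks of $1+a^2$ have equal determinants. The factor in the second becomes $\prod_\pm\det(1+R_\pm)^{\beta(n_\pm-M_\pm)/2}$.

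We have $\nu_n=\nu_M+\kappa(n-M)=\nu_{n-M}+\kappa M$. By (\ref{dets}) the density therefore factorizes: $a$, $C$ and $\tilde A$ are independent, with
\be\label{step} a\sim\mathcal L_M(s),\qquad \tilde A\sim\mathcal L_{n-M}(s+\kappa M).\ee
The density of $C$ is proportional to $\det(1+R)^{-t}$, with $t=\nu_n+\kappa M+2s$. In the chiral classes each block $C_\pm$ has such a density, with $t_\pm=\beta(n_\mp+M_\pm)/2+2s$.

If an $l\times M$ matrix over $\mathbb F$ has this density and $l\ge M$, then $R$ has density proportional to $(\det R)^{\beta l/2-\rho}\det(1+R)^{-t}$. Inversion has Jacobian $(\det G)^{-2\rho}$, so $G=R^{-1}$ has density proportional to
\be\label{G} (\det G)^{t-\beta l/2-\rho}\det(1+G)^{-t}.\ee
For $s=k\kappa M$ and $l=n-M$, the first exponent is exactly $\eta_k$. Applied to each chiral block, with $M_\pm$ in place of $M$ and $l=n_\mp-M_\mp$, it is the exponent in (\ref{chiral}).

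Suppose now that $n=N+O(1)$, and $n_\pm=N/2+O(1)$ in the chiral classes. Then $t/N\to\kappa$, and dominated convergence in (\ref{G}) gives
\be\label{Rlim} R/N\to q_k\quad\text{in distribution}.\ee

\subsection*{Proof of Theorem 1}

Inversion of $H$ has Jacobian $\det(H^2)^{-\nu_N}$, so $A=H^{-1}$ also has the law $\mathcal L_N(0)$. In terms of it,
\be\label{KJ} K^{(N)}=a_0+z\,w^\dagger(1-zJ)^{-1}w,\qquad a_0=W^\dagger AW,\quad w=\frac{AW}{\sqrt N},\quad J=\frac AN.\ee

\emph{Tridiagonal form.} Apply the step above to $A$, and write the polar decomposition
\be C=V\begin{pmatrix}R^{1/2}\\0\end{pmatrix},\ee
where $V$ is an odd unitary matrix depending only on $C$. In the chiral classes $V$ exchanges the sublattices. Conjugation by $V$ preserves parity, Lebesgue measure and the determinant. Hence $A^{(1)}=V^\dagger\tilde AV$ has the law $\mathcal L_{N-M}(\kappa M)$ and is independent of $(a,C)$. Let $a_1,B_1,A_{1*}$ be its blocks, and let $d=(1+R)^{1/2}$. Conjugation by $1\oplus V$ turns $A$ into
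\be \begin{pmatrix}a&cR^{1/2}&0\\ R^{1/2}c&R^{1/2}aR^{1/2}+d\,a_1d&d\,B_1^\dagger\\ 0&B_1d&A_{1*}\end{pmatrix}.\ee

Repeat this with $A^{(1)},A^{(2)},\dots$ as long as the dimensions allow. None of these conjugations moves $W$. Number the block rows $-1,0,1,\dots$. We obtain $A_{-1,-1}=a_0$, $A_{0,-1}=R_0^{1/2}c_0$ and
\be A_{kk}=R_k^{1/2}a_kR_k^{1/2}+d_ka_{k+1}d_k,\qquad A_{k+1,k}=R_{k+1}^{1/2}c_{k+1}d_k.\ee
All the $a_k$ and $R_k$ are independent, and $a_k\sim\mathcal L_M(k\kappa M)$.

By (\ref{Rlim}), any finite set of blocks of $J$ and $w$ converges in distribution. Row and column $-1$ of $J$ tend to zero. The only surviving block of $w$ is $w_0=q_0^{1/2}c_0$. The remaining limits are
\be\label{Jlim} J_{kk}=q_k^{1/2}(a_k+a_{k+1})q_k^{1/2},\qquad J_{k+1,k}=q_{k+1}^{1/2}c_{k+1}q_k^{1/2}.\ee

\emph{The remainder.} The part of $A$ with block indices at least $\ell$ is unitarily equivalent to a corner of $A^{(\ell)}\sim\mathcal L_{N-\ell M}(\ell\kappa M)$. This law is invariant under relabelling of sites (within sublattices, if chiral). By (\ref{step}), each entry of $A^{(\ell)}$ that is not identically zero lies in a $2\times2$ corner with law $\mathcal L_2(\ell\kappa M)$. Therefore
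\be \big\langle\Tr (A^{(\ell)})^2\big\rangle\le N^2\epsilon_\ell,\ee
where $\epsilon_\ell$ is the mean of $\Tr a^2$ in $\mathcal L_2(\ell\kappa M)$. This number does not depend on $N$, and it tends to zero as $\ell\to\infty$, since that ensemble concentrates at the origin.

So the part of $J$ beyond level $\ell$ has mean square Hilbert--Schmidt norm $O(\epsilon_\ell)$, uniformly in $N$. By Fatou's lemma the same bound holds for the infinite matrix (\ref{Jlim}), which is therefore almost surely Hilbert--Schmidt. The usual approximation theorem \cite[Theorem 3.2]{billingsley} now shows that $(a_0,w,J)$ converges in distribution, with $J$ taken in Hilbert--Schmidt norm.

\emph{The continued fraction.} In the limit, let $J^{[k]}$ be the part of $J$ with indices at least $k$. Put $F_k=[(1-zJ^{[k]})^{-1}]_{kk}$ and
\be K_k=a_k+z\,c_kq_k^{1/2}F_k\,q_k^{1/2}c_k.\ee
These functions are meromorphic because $J$ is compact, and $K_0$ is given by (\ref{KJ}). The Schur complement formula yields
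\be F_k^{-1}=1-z\,q_k^{1/2}(a_k+K_{k+1})q_k^{1/2},\ee
which is (\ref{cf}). Cutting the fraction by setting $K_\ell=a_\ell$ amounts to taking a finite section of $J$. These sections converge in norm, so the fraction converges.

\emph{Convergence of $S$.} Put $h=(1-ia_0)^{-1}$ and $\mathcal J=J+iwhw^\dagger$. The resolvent identity turns (\ref{KJ}) into
\be\label{SJ} S=2h-1+2iz\,hw^\dagger(1-z\mathcal J)^{-1}wh,\ee
both for finite $N$ and in the limit. In the limit, suppose that $\psi=z\mathcal J\psi$ with $z\neq0$ and $\operatorname{Im}z\ge0$. Then
\be \operatorname{Im}(1/z)\,\|\psi\|^2=\|c_0^{-1}w^\dagger\psi\|^2,\ee
and the left side is not positive. Hence $w^\dagger\psi=0$ and $\psi=zJ\psi$. This gives $\psi_{-1}=\psi_0=0$. Since every $J_{k,k+1}$ is invertible, $\psi=0$.

As $\mathcal J$ is compact, $1-z\mathcal J$ is invertible for all $\operatorname{Im}z\ge0$. Invertibility is stable under small perturbations in norm. So, near any compact subset of this half-plane, (\ref{SJ}) and its derivatives depend continuously on $(a_0,w,J)$. The continuous mapping theorem completes the proof. \hfill$\square$

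\subsection*{Derivatives of $S$ and $Q$}

Let $Y=\gamma_0/z-K_1$. From (\ref{cf}),
\be 1-iK_0=c_0(1+ia_0)^{-1}(Y-i)(Y-a_0)^{-1}c_0.\ee
Invert this, using $Y-a_0=(Y-i)+i(1+ia_0)$. The result is $(1-iK_0)^{-1}=h+iu(Y-i)^{-1}u$. Since $2h-1=u^2$,
\be\label{SY} S=u\,(Y+i)(Y-i)^{-1}u.\ee
Differentiation gives $uQu^\dagger=-2(Y+i)^{-1}Y'(Y-i)^{-1}$, that is,
\be\label{Qfull} uQu^\dagger=\big[1-zq_0(K_1-i)\big]^{-1}\big(q_0+2z^2q_0K_1'q_0\big)\big[1-z(K_1+i)q_0\big]^{-1}.\ee
Inserting $K_1=a_1+zc_1q_1c_1+O(z^2)$ in (\ref{SY}) and (\ref{Qfull}) yields (\ref{Srot}) and (\ref{Qinv}).

\subsection*{Proof of Theorem 2}

In the Dyson classes $\nu_M=\rho$. From the eigenvalue densities,
\be\label{bounds} \langle\|q_k\|^p\rangle<\infty\ \text{ if }p<1+\frac{(2k+1)M}{\alpha},\qquad \langle\|c_k\|^p\rangle<\infty\ \text{ if }p<1+\frac{2kM}{\alpha}.\ee
For the second bound, use $|y-y'|^2\le(1+y^2)(1+y'^2)$ in the Vandermonde determinant.

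By (\ref{cf}), the coefficient of $z^j$ in $K_k$ is a sum of words with $j$ letters $q$ and $j+1$ letters $a$ or $c$. By (\ref{Qfull}), $uQ^{(j)}u^\dagger$ then has degree $j+1$ in the $q$'s and at most $j$ in the $a$'s and $c$'s, and it does not contain $a_0$. Independence and (\ref{bounds}) show that all the averages in the theorem are finite.

By invariance and (\ref{split}), it is enough to prove (\ref{jackq}) and (\ref{jacka}) for $X=1$. Eq.~(\ref{jackq}) is (\ref{laplace}) with $Z=1/\alpha$ and $y=(2k+1)M/\alpha$.

For (\ref{jacka}), let $a\sim\mathcal L_M(s)$ with $s$ large. Use (\ref{laplace}) with $y=s$ twice: once with $Z=1-ia$, and once with $Z=1+ia$ and the empty partition. Plancherel's theorem gives
\be \int\frac{P_\lambda(1-ia)\,da}{\det(1+a^2)^{s+\rho}}\ \propto\ \frac{\{\alpha s\}_\lambda}{\alpha^n}\int_{X>0}e^{-2\Tr X}(\det X)^{2s}P_\lambda(X^{-1})\,dX,\ee
with a constant independent of $\lambda$. One more use of (\ref{laplace}) leads to
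\be \langle P_\lambda(1-ia)\rangle=2^nP_\lambda(1^M)\frac{\{\alpha s\}_\lambda}{\{2\alpha s\}_\lambda}.\ee
By analyticity in $s$ this holds whenever $2s>n-1$. Taking $s=kM/\alpha$ proves (\ref{jacka}).

It remains to describe the finite procedure. The power $(\Tr XY)^n$ is a linear combination of the $P_\lambda(XY)$. Polarizing (\ref{jackq}) and (\ref{jacka}) in $X$ therefore gives all moments of the entries of $q_k$ and $a_k$. They are sums of products of Kronecker deltas (and of entries of the symplectic form, for $\beta=4$), with coefficients rational in $M$. So a polynomial in traces of words, averaged over $q_k$ or $a_k$, becomes such a polynomial in the remaining matrices.

By (\ref{Qfull}) we start from words in $q_0$ and the Taylor coefficients of $K_1$. Average over $q_0$. The square root $c_1$ now drops out of all traces, because (\ref{cf}) can be written
\be c_k^{-1}K_kc_k=(1-T_ka_k)^{-1}(T_k+a_k),\qquad T_k=(\gamma_k/z-K_{k+1})^{-1}.\ee
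We are left with words in $a_1$, $q_1$ and the coefficients of $K_2$. Average over $a_1$ and $q_1$, and repeat. The process stops, since the coefficient of $z^j$ in $K_k$ involves $K_{k+1}$ only up to order $z^{j-2}$. \hfill$\square$

\subsection*{Proof of Theorem 3}

We have $\Tr Q^{(m-1)}=-i\,\partial_E^m\ln\det S$. By (\ref{SY}), up to a constant,
\be \ln\det S=\sum_{j\ge1}\frac{z^j}{j}\Big[\Tr\big(q_0(K_1+i)\big)^j-\Tr\big(q_0(K_1-i)\big)^j\Big].\ee
Choose $p>\theta/m$ with $(m-1)p<\theta$ and $mp<2\theta-1$. In the coefficient of $z^m$, the terms with $j<m$ have degree at most $m-1$ in $q_0$, and at most $m$ in each other matrix. By (\ref{bounds}) they have finite $p$-th moments.

In the term $j=m$, write $q_0=\tau ee^\dagger+r$, where $e$ is a unit eigenvector for the largest eigenvalue $\tau$. Every contribution containing $r$ is bounded by a constant times $\det(1+q_0)^{m-1}\|c_1\|^m$. This also has a finite $p$-th moment, because $(m-1)p<\theta$.

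The remaining contribution to $\Tr Q^{(m-1)}$ is $\tau^m\xi_m$, with $x=e^\dagger a_1e$. By invariance and (\ref{step}), $x$ is independent of $q_0$ and has the law $\mathcal L_1(M/\alpha)$, whose density is proportional to $(1+x^2)^{-\theta}$. Moreover $\langle|\xi_m|^p\rangle<\infty$. Breiman's lemma \cite{breiman} states that if $Z_1\ge0$ has a tail $\sim C_0t^{-\omega}$, and an independent $Z_2\ge0$ has a finite moment of order above $\omega$, then $Z_1Z_2$ has a tail $\sim C_0\langle Z_2^\omega\rangle t^{-\omega}$. This gives (\ref{tail}) for $\tau^m\xi_m$. The discarded terms have tails $O(t^{-p})$ and do not affect it. \hfill$\square$

\section{Examples}

The simplest case is a single Majorana channel, class D with $M=1$. All $a_k$ vanish, $\gamma_k$ is a chi-squared variable with $2k+1$ degrees of freedom, and
\be K_0=\cfrac{1}{\gamma_0/z-\cfrac{1}{\gamma_1/z-\cfrac{1}{\gamma_2/z-\cdots}}}.\ee
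Replacing each $\gamma_k$ by its mean gives Lambert's fraction for $\tan z$, and hence the pure delay $S=e^{iE}$. Chaotic scattering is a randomized version of that classical expansion.

We now return to the Dyson classes. First-order perturbation theory in (\ref{Qinv}) shows that each proper delay time moves with velocity $d\tau_j/dE=\tau_j^2x_j$. Here $x_j$ is independent of all the delay times and has density proportional to $(1+x^2)^{-1-\beta M/2}$.

For second moments, use $P_{(2)}=(\alpha p_2+p_1^2)/(\alpha+1)$ and $P_{(1,1)}=(p_1^2-p_2)/2$ in (\ref{jacka}). This gives
\begin{align}
\langle(\Tr Xa_1)^2\rangle&=\alpha\,\frac{2M\Tr X^2+(\Tr X)^2}{(2M-\alpha)(2M+1)},\\
\langle\Tr (Xa_1)^2\rangle&=\frac{(2bM+\alpha)\Tr X^2+2M(\Tr X)^2}{(2M-\alpha)(2M+1)}.
\end{align}
Setting $X=q_0^2$ reduces moments of $Q'$ to moments of $p_j=\Tr Q^j$. These follow from (\ref{novaes}), or from integration by parts in the Laguerre ensemble, which gives
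\be\label{loop} \big(M-(k-1)b\big)\langle p_kF\rangle=\Big\langle p_{k-1}F+\sum_{l=1}^{k-1}p_lp_{k-l}F+\alpha\sum_{j\ge1}j\,p_{j+k}\frac{\partial F}{\partial p_j}\Big\rangle\ee
for any polynomial $F$ in the $p_j$, with $p_0=M$. With $\Pi_n=(M-b)\prod_{j=1}^{n-1}(M-j\alpha)(M+j)$, one finds
\begin{align}
\Pi_4\langle p_4\rangle&=2M^2(11M^2-13bM+\alpha),\\
\Pi_4\langle p_2^2\rangle&=4M\big[M^4-5bM^3+(6b^2+8\alpha)M^2-3\alpha bM-3\alpha^2\big],\\
\Pi_5\langle p_5\rangle&=30M^3(3M^2-5bM+\alpha),\\
\Pi_5\langle p_3p_2\rangle&=12M^2\big[M^4-7bM^3+(12b^2+15\alpha)M^2-6\alpha bM-6\alpha^2\big].
\end{align}
Therefore, for $M>3\alpha$,
\be\label{ex} \langle(\Tr Q')^2\rangle=\frac{12\alpha M(M^2-bM+\alpha)}{\Pi_4},\qquad \langle\Tr Q'^2\rangle=\frac{2M^2(M^2+bM+11\alpha)}{\Pi_4}.\ee
The case $k=1$ of (\ref{loop}) also gives a quantity that belongs to the three-energy correlation function. For $M>4\alpha$,
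\be \big\langle(\Tr Q-1)(\Tr Q')^2\big\rangle=\frac{96\alpha^2M(2M^2-3bM+3\alpha)}{\Pi_5}.\ee

We can make two independent checks. For $\beta=2$, the supersymmetric autocorrelation function of $\Tr Q$ \cite{FS} is, in our units,
\be 2\int_0^1dy\int_1^\infty dy'\,(y/y')^M\cos\big(E(y'-y)\big).\ee
Minus its second derivative at $E=0$ is
\be \frac{12(M^2+1)}{(M^2-1)(M^2-4)(M^2-9)},\ee
in agreement with the first formula in (\ref{ex}).

Second, no energy is special in the Dyson classes, so the $E^2$ term in (\ref{Qinv}) should have zero mean. It does, because $\langle q_0\rangle=1/M$ and $\langle q_1\rangle=1/(3M)$.

\section{Conclusions}

The Laguerre law of the time delay matrix is the first level of an infinite continued fraction with independent coefficients, in all ten symmetry classes. The fraction determines the scattering matrix at all energies, including energies away from the symmetry point of the chiral and superconducting classes. In the Dyson classes it extends formula (\ref{novaes}) to the joint moments of all energy derivatives, with denominators $\{M\}_\lambda,\{2M\}_\lambda,\{3M\}_\lambda,\dots$ appearing level by level.

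We have worked with the Lorentzian Hamiltonian and have not addressed universality for other ensembles. Also, unlike (\ref{novaes}), our moment formulas are established only for $\beta=1,2,4$, since $Q$ and $Q'$ do not commute and an eigenvalue density alone does not define them. The examples are nevertheless rational in $\alpha$. It would be interesting to know whether their $1/M$ expansions have the positivity in $b$ that was conjectured in \cite{novaes22} for $Q$ itself.

\end{document}
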